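\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{\mathsf{Char}}
\newcommand{\Wild}{\mathsf{Wild}}
\newcommand{\Tame}{\mathsf{Tame}}
\newcommand{\Hyp}{\mathcal{H}yp_\psi}
\newcommand{\KV}{\mathsf{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\numberwithin{equation}{section}

\title{Hypergeometric sheaves and extraspecial $2$-groups:\\ a short proof of Lee's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee classified the irreducible hypergeometric sheaves in characteristic $2$ whose geometric monodromy group is an extraspecial normalizer in characteristic $2$. We give a short proof that the list is complete. The local monodromy at $\infty$ is read off from one invariant isotropic subspace, and the finiteness criterion is reduced to one linear identity. The argument applies in every rank and needs no numerical verification.
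\end{abstract}

\tableofcontents

\section{Introduction}

Abhyankar's conjecture \cite{Ab}, a theorem of Harbater \cite{Har}, describes the finite groups that occur as Galois groups of \'etale covers of $\mathbb{G}_m$ in characteristic $p$. It does not exhibit the covers. Katz, Rojas-Le\'on and Tiep obtained many explicit ones from hypergeometric sheaves, and studied which finite linear groups arise in this way \cite{KT1,KT2,KRLT}. Under mild hypotheses, such a group is almost quasisimple or is an extraspecial normalizer.

For extraspecial normalizers in characteristic $2$, three families of sheaves are known from the work of Pink, Sawin, Katz and Tiep \cite{KT2,KT3}. Lee \cite[Theorem 5.7]{Lee} showed that there are no others. That proof lists the elements of odd order whose eigenvalues have multiplicity at most $2$, studies the $2$-subgroups they normalize by matrix computations, and goes through the list to find the local monodromy at $\infty$. It then eliminates the unwanted sheaves with Kubert's $V$-test. This last step uses an induction, separate estimates for three types of local monodromy, numerical checks for small parameters, and a computer calculation in one case.

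We give a shorter proof of this classification, stated below as Theorem~\ref{main}. Lemma~\ref{isotropic} describes the action of an element of odd order that stabilizes a totally isotropic subspace of the underlying symplectic space. The inertia group at $0$ stabilizes no nonzero subspace of this kind, and this determines the upstairs characters. The inertia group at $\infty$ does stabilize one unless the sheaf is Kloosterman, and this determines the downstairs characters (Theorem~\ref{downstairs}). In Proposition~\ref{identity} we sum the $V$-test once, and compare the maximum norms of the two sides of the resulting identity. No result of \cite{Lee} is used. As in \cite{Lee}, the monodromy groups of the three known families are quoted from Katz and Tiep (Theorem~\ref{known}).

Several ideas come from earlier work. The plan of finding the local monodromy and then applying the $V$-test is Lee's, and so are the devices of testing at both $x$ and $-x$ and of summing over cosets with the Hasse--Davenport relation. The use of the determinant to compare the twists at $0$ and $\infty$ appears in \cite{LeeGL}. Proposition~\ref{simple} is a version of \cite[Theorem 8.5]{KT1}, which we reprove in order to assume neither condition $(\mathbf{S}+)$ of \cite{KT1} nor a lower bound on the rank. Lemma~\ref{isotropic} is an argument of Hall--Higman type, and the first half of the proof of Lemma~\ref{subspace} is the usual argument placing a $p$-local subgroup of a classical group in a parabolic subgroup.

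\section{Preliminaries}

We work in characteristic $2$, let $\psi$ be the nontrivial character of $\F_2$, and identify $\overline{\mathbb{Q}}_\ell$ with $\C$. For odd $r$, let $\Char(r)$ be the group of multiplicative characters of order dividing $r$. A star removes the identity element, so that $\Char^*(r)=\Char(r)\setminus\{\one\}$ and $\mu_r^*=\mu_r\setminus\{1\}$. Spectra, and products of sets, are counted with multiplicity. A spectrum is \emph{simple} if no element is repeated.

For positive integers $a$ and $b$,
\begin{equation}\label{coprime}
\gcd(2^a+1,2^b+1)=1\iff a\text{ and }b\text{ have different $2$-parts}.
\end{equation}
Indeed, if $\alpha$ is the $2$-part of $a$, then $2^\alpha+1$ divides $2^a+1$, and the order of $2$ modulo any prime divisor of $2^a+1$ has $2$-part $2\alpha$.

Let $\mathcal{H}=\Hyp(\chi_1,\dots,\chi_D;\rho_1,\dots,\rho_M)$, where $D>M\geq0$. Assume that $\mathcal{H}$ is irreducible, which means that no upstairs character $\chi_i$ equals a downstairs character $\rho_j$. Assume also that its geometric monodromy group $G\leq\GL(V)$ is finite. For $x\in\{0,\infty\}$, choose an element $\gamma_x$ of pro-odd order in the inertia group at $x$ that topologically generates the tame quotient. Its image $g_x\in G$ has odd order. Evaluation at $\gamma_x$ identifies $\Char(r)$ with $\mu_r$. Let $Q$ be the image of wild inertia at $\infty$, a nontrivial $2$-group, and let $J=Q\rtimes\langle g_\infty\rangle$ be the image of inertia. We use the following general facts.

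\begin{enumerate}[label=(H\arabic*)]
\item \cite[Theorem 8.4.2]{ESDE} The spectrum of $g_0$ on $V$ consists of the $\chi_i(\gamma_0)$. As a $J$-module, $V=\Tame\oplus\Wild$, where $\Tame=V^Q$ and $\Wild$ is irreducible. The spectrum of $g_\infty$ on $\Tame$ consists of the $\rho_j(\gamma_\infty)$. Both spectra are simple, since a repeated character would give a nontrivial Jordan block.

\item \cite[Proposition 4.10]{KT1}, \cite[Proposition 5.9]{KRLT} Write $D-M=2^bm$ with $m$ odd. Then $\Wild$ is a sum of $m$ pairwise nonisomorphic irreducible $Q$-modules, which $g_\infty$ permutes cyclically. If $b>0$, the spectrum of $g_\infty^m$ on each of them is a scalar multiple of $\mu^*_{2^b+1}$. Consequently, for every $b\geq0$, the spectrum of $g_\infty$ on $\Wild$ is simple and $g_\infty^{m(2^b+1)}$ is scalar on $\Wild$.

\item \cite[Theorem 8.8.1]{ESDE} If the sets of upstairs and downstairs characters are both stable under inversion, then (the characteristic being $2$) the $G$-module $V$ is self-dual.
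\end{enumerate}

\begin{dfn}
A finite group $G\leq\GL(V)$, with $\dim V=2^n\geq2$, is an \emph{extraspecial normalizer} (in characteristic $2$) if it has a normal subgroup $R=\mathbf{Z}(R)E$, where $E$ is extraspecial of order $2^{1+2n}$ and irreducible on $V$, and either $R=E$ or $\mathbf{Z}(R)$ is cyclic of order $4$.
\end{dfn}

Tensoring with a Kummer sheaf preserves this property of the monodromy group. Indeed, it multiplies the representation by a character of odd order. The image of the kernel of that character is normal of odd index in both monodromy groups, so it contains $R$, and both groups normalize $R$.

The known examples are as follows. We use them only at the end of the paper.

\begin{thm}[Pink, Sawin, Katz, Tiep]\label{known}
The geometric monodromy group of $\Hyp(\Char^*(2^a+1);\emptyset)$ is an extraspecial normalizer for every $a\geq1$. If $a>b\geq1$ have different $2$-parts, the same holds for
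\[
\Hyp(\Char^*(2^a+1);\Char^*(2^b+1))\quad\text{and}\quad
\Hyp(\Char^*(2^a+1)\Char^*(2^b+1);\one),
\]
except that the last sheaf has group $2\mathsf{A}_8$ when $(a,b)=(2,1)$.
\end{thm}

See \cite[Theorem 7.3.8]{KT2} for the first family, \cite[Theorem 8.5.5]{KT2} and \cite[Theorem 4.4]{KT3} for the second, and \cite[Theorem 9.1.8 and Proposition 9.1.9]{KT2} for the third.

\section{Elements of odd order in extraspecial normalizers}

It is convenient to adjoin the scalars to $R$. Call $H\leq\GL(V)$ a \emph{Heisenberg group} if $H$ is irreducible, contains $\C^\times$, and $A=H/\C^\times$ is a finite elementary abelian $2$-group. We allow $A=0$. The commutator is a nondegenerate alternating form on $A$, and
\[
\End(V)=\bigoplus_{v\in A}L_v,
\]
where $L_v$ is the line spanned by the coset $v$. We recall four standard properties.

\begin{enumerate}[label=(E\arabic*)]
\item An orthogonal decomposition $A=A_1\perp\dots\perp A_t$ gives $V=V_1\otimes\dots\otimes V_t$ with $\End(V_i)=\bigoplus_{v\in A_i}L_v$. By the Skolem--Noether theorem, an element that normalizes $H$ and stabilizes each $A_i$ has the form $h_1\otimes\dots\otimes h_t$.

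\item If $S\leq A$ is totally isotropic, its preimage in $H$ is abelian. The set $\Lambda$ of joint eigenspaces of this preimage is permuted simply transitively by $A/S^\perp$, so $|\Lambda|=|S|$. The preimage of $S^\perp$ acts on each eigenspace as a Heisenberg group, and in particular irreducibly.

\item If $g$ normalizes $H$ and fixes $v\in A$, then $g$ acts on $L_v$ by $\pm1$, because elements of $L_v$ have scalar squares. The sign is $+$ if $g$ has odd order.

\item The fixed space of a nonidentity element of $H$ has dimension at most $\frac12\dim V$, because a nonscalar element of $H$ is conjugate to its negative.
\end{enumerate}

In this section, $g\in\GL(V)$ has odd order and normalizes a Heisenberg group $H$.

\begin{lem}\label{isotropic}
Let $S$ be a $g$-stable totally isotropic subspace of $A$, and let $\Lambda$ be as in {\upshape(E2)}. Then $g$ stabilizes some $V_0\in\Lambda$, and
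\[
V\cong\C[\Lambda]\otimes V_0
\]
as $\langle g\rangle$-modules. In particular, the multiplicity on $V$ of any eigenvalue of $g$ on $V_0$ is at least the number of orbits of $g$ on $\Lambda$.
\end{lem}

\begin{proof}
The set $\Lambda$ is an affine space over $\F_2$ on which $g$ acts affinely. An orbit has odd length, so it has a barycentre $V_0$, which is fixed by $g$. By Maschke's theorem, $S^\perp$ has a $g$-stable complement $S'$ in $A$. The map $v\mapsto L_vV_0$ is a $g$-equivariant bijection $S'\to\Lambda$. Hence evaluation
\[
\Big(\bigoplus_{v\in S'}L_v\Big)\otimes V_0\longrightarrow V
\]
is an isomorphism of $\langle g\rangle$-modules. By (E3), the first factor is the permutation module $\C[S']\cong\C[\Lambda]$.
\end{proof}

\begin{prop}\label{simple}
Suppose that $g$ has simple spectrum. Then $A$ is an orthogonal sum of irreducible $\langle g\rangle$-modules of dimensions $2a_1,\dots,2a_t$, the numbers $N_i=2^{a_i}+1$ are pairwise coprime, and the spectrum of $g$ is $\xi\mu_{N_1}^*\cdots\mu_{N_t}^*$ for a root of unity $\xi$ of odd order.
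\end{prop}

\begin{proof}
A nonzero $g$-stable totally isotropic subspace would give at least two orbits on $\Lambda$, and so a repeated eigenvalue, by Lemma~\ref{isotropic}. Every irreducible submodule of $A$ is therefore nondegenerate, and $A$ is an orthogonal sum of irreducible submodules $A_i$ of even dimensions $2a_i$.

An eigenvalue $\theta$ of $g$ on $A_i$ generates the field $\F_{2^{2a_i}}$. Since $g$ preserves the form, $\theta$ is Galois conjugate to $\theta^{-1}\neq\theta$. The automorphism exchanging them has order $2$, so $\theta^{-1}=\theta^{2^{a_i}}$. Thus $g^{N_i}$ is trivial on $A_i$.

Write $g=h_1\otimes\dots\otimes h_t$ as in (E1). By (E3), $h_i^{N_i}$ is scalar. The $N_i-1$ distinct eigenvalues of $h_i$ then fill all but one point of a coset of $\mu_{N_i}$. This gives the stated spectrum, and $\xi$ has odd order because $g$ does. Finally, if $\zeta\in\mu_{N_i}^*\cap\mu_{N_j}^*$ with $i\neq j$, then $\zeta\cdot\zeta^{-1}=\zeta^{-1}\cdot\zeta$ produces a repeated eigenvalue.
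\end{proof}

\section{Local monodromy at $\infty$ and the downstairs characters}

From now on, assume that the geometric monodromy group $G$ of $\mathcal{H}$ is an extraspecial normalizer, and take $H=\C^\times R$. Apply Proposition~\ref{simple} to $g_0$. After tensoring with a Kummer sheaf, the set of upstairs characters is
\begin{equation}\label{up}
\Char^*(N_1)\cdots\Char^*(N_t),\qquad N_i=2^{a_i}+1\text{ pairwise coprime},\quad t\geq1.
\end{equation}
Now $\det g_0=1$. The odd-order part of the character $\det\mathcal{H}$ is a Kummer character that is trivial on $\gamma_0$, so it is trivial. Since $g_\infty$ has odd order, we obtain
\begin{equation}\label{det}
\det g_\infty=1.
\end{equation}

\begin{lem}\label{subspace}
If $M>0$, then $J$ stabilizes a nonzero totally isotropic subspace $S$ of $A$.
\end{lem}

\begin{proof}
If $Q$ acts nontrivially on $A$, take $S=[A,Q]\cap A^Q$. It is nonzero because $Q$ is a $2$-group, and totally isotropic because $[A,Q]$ is orthogonal to $A^Q$.

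If $Q$ acts trivially on $A$, then for $x\in Q$ the map $h\mapsto[x,h]$ is a character of $A$. So $x$ induces an inner automorphism of $H$, and $x\in H$ by Schur's lemma. Since $V^Q\neq0$, the only scalar in $Q$ is $1$. Hence $Q$ is abelian and embeds in $A$, and we let $S$ be its image.
\end{proof}

\begin{thm}\label{downstairs}
The set of downstairs characters is $\emptyset$, $\{\one\}$, or $\Char^*(2^b+1)$ for some $b\geq1$, or else $D=4$ and it is $\Char(3)$.
\end{thm}

\begin{proof}
Assume that $M>0$. Apply Lemma~\ref{isotropic} to $g=g_\infty$ and the subspace $S$ of Lemma~\ref{subspace}.

(1) \emph{The spectrum of $g$.} The spectra of $g$ on $\Tame$ and on $\Wild$ are simple, so no eigenvalue on $V$ has multiplicity above $2$. Therefore $g$ has exactly two orbits on $\Lambda$, namely $\{V_0\}$ and an orbit of odd length $m=|S|-1$, and the spectrum $\Sigma$ of $g$ on $V_0$ is simple. On the sum $V'$ of the other $m$ eigenspaces, the spectrum of $g$ is $\mu_m\Sigma$. Each element of $\Sigma$ occurs twice on $V$, so it occurs on both $\Tame$ and $\Wild$.

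By (E2), Proposition~\ref{simple} applies to $V_0$ and gives
\[
\Sigma=\xi\mu_{B_1}^*\cdots\mu_{B_s}^*,\qquad B_j=2^{b_j}+1\text{ pairwise coprime},\quad s\geq0.
\]
Then $\det g=\xi^D$. As $\xi$ has odd order and $D$ is a power of $2$, \eqref{det} forces $\xi=1$.

(2) \emph{The spectrum on $\Tame$ is $\Sigma$, or else $D=4$ and it is $\mu_3$.} If $Q$ is transitive on $\Lambda$, then a $Q$-fixed vector is determined by its component in $V_0$. So $M\leq|\Sigma|$, and the claim follows from (1).

Otherwise the $Q$-orbit of $V_0$, being $g$-stable, is $\{V_0\}$. The $2$-group $Q$ also fixes one of the remaining $m$ points of $\Lambda$, and hence all of them, since $g$ normalizes $Q$. The decomposition $V=V_0\oplus V'$ is $J$-stable, so the irreducible module $\Wild=[V_0,Q]\oplus[V',Q]$ lies in one of the two summands.

Suppose that $\Wild\subseteq V'$, so that $\Tame=V_0\oplus(V')^Q$. The space $(V')^Q$ is a direct sum of $m$ subspaces permuted cyclically by $g$. The spectrum of $g$ on it is thus a $\mu_m$-stable part of $\mu_m\Sigma$. If nonempty, this part would meet $\Sigma$, contradicting simplicity on $\Tame$. Hence $\Tame=V_0$.

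Suppose that $\Wild\subseteq V_0$. By (1), $\Wild=V_0$ and $\Tame=V'$. The claim holds if $m=1$, so let $m\geq3$. For $x\in Q$ and $h\in H$, the commutator $xhx^{-1}h^{-1}$ lies in $H$ and fixes $V'\cap hV'$ pointwise. If $h$ lies over $S^\perp$, this space is $V'$, of dimension more than $D/2$, so $x$ and $h$ commute by (E4). By (E2) and Schur's lemma, $Q$ acts on $V_0$ by scalars. Then $\dim V_0=1$ by (H2). Now choose $x\in Q$ and $h\in H$ that do not commute, which is possible because $Q$ is not scalar on $V$. By (E4), $D-2\leq D/2$. Thus $D=m+1=4$, and the spectrum on $\Tame$ is $\mu_3$.

(3) \emph{If the spectrum on $\Tame$ is $\Sigma$, then $s\leq1$.} In this case $\Wild$ has spectrum $\mu_m\Sigma$ and dimension $2^bm$, where $b=\sum_jb_j$. Every $\zeta\in\mu_{B_j}^*$ is a quotient of two elements of $\Sigma$, since $\zeta=\zeta^2/\zeta$. So (H2) gives $\zeta\notin\mu_m$ and $\zeta^{m(2^b+1)}=1$. Hence $B_j$ is prime to $m$ and divides $2^b+1$. By \eqref{coprime}, every $b_j$ has the same $2$-part as $b$. As the $B_j$ are pairwise coprime, $s\leq1$.
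\end{proof}

\section{Finiteness of the monodromy and the classification}

Identify the multiplicative characters with the elements of odd order in $\mathbb{Q}/\mathbb{Z}$, so that $\Char(r)$ becomes $C_r=\frac1r\mathbb{Z}/\mathbb{Z}$. The upstairs characters \eqref{up} become
\[
X=C_{N_1}^*+\dots+C_{N_t}^*,
\]
and we write $Y$ for the set of downstairs characters. We have $X=-X$ and, by Theorem~\ref{downstairs}, $Y=-Y$.

Kubert's function $\KV$ is given by
\[
\KV\Big(\frac{c}{2^k-1}\Big)=\frac{\text{sum of the binary digits of }c}{k}\qquad(0\leq c<2^k-1).
\]
It satisfies $\KV(2x)=\KV(x)$, and $\KV(x)+\KV(-x)=1$ for $x\neq0$. Put $f(0)=0$ and $f(x)=\KV(x)-\frac12$ for $x\neq0$. Then $f$ is odd. It vanishes on every $C_{2^a+1}$, because $2^ax=-x$ there. The Hasse--Davenport relation \cite[Section 13]{G2} takes the form
\begin{equation}\label{HD}
\sum_{z\in C_r}f(x+z)=f(rx)\qquad(r\text{ odd}).
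\end{equation}
We need one direction of the $V$-test \cite[Proposition 13.2]{G2}: since $G$ is finite, every $x\in\mathbb{Q}/\mathbb{Z}$ of odd order satisfies
\begin{equation}\label{Vtest}
\sum_{u\in X}\KV(u+x)+\sum_{y\in Y}\KV(-y-x)\geq\frac{D-1}{2}+\frac1D\sum_{u\in X,\,y\in Y}\KV(u-y).
\end{equation}

\begin{lem}\label{equality}
For every $x\in X$, we have $\sum_{u\in X}f(x+u)=\sum_{y\in Y}f(x+y)$.
\end{lem}

\begin{proof}
Let $F(x)$ be the left side minus the right side. Since $X$ and $Y$ are disjoint and symmetric, the right side of \eqref{Vtest} is $(D+M-1)/2$. For $x\in X$, exactly one of the $D+M$ arguments on the left of \eqref{Vtest} is zero, so the inequality says that $F(x)\geq0$. But $F$ is odd and $X=-X$.
\end{proof}

\begin{prop}\label{identity}
If $t\geq2$, then $t=2$ and $Y=\{0\}$.
\end{prop}

\begin{proof}
Here $D\geq8$, so by Theorem~\ref{downstairs} the set $Y$ is $\emptyset$, $\{0\}$, or $C_N^*$ with $N=2^b+1$. In the first two cases, number the $N_i$ so that $N_k>5$ for $k\geq3$. In the third case, number them so that $N_k>3$ and $\gcd(N_k,N)=1$ for $k\geq3$. This is possible because, by \eqref{coprime}, at most one $N_i$ has a factor in common with $N$. Put $C=C_{N_1N_2}$.

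(1) \emph{The function $f$ is not identically zero on $C$.} Let $\alpha<\beta$ be the $2$-parts of $a_1$ and $a_2$, in some order. Then $c=(2^\beta-1)/(2^\alpha+1)$ is a positive integer whose binary digits have sum less than $\beta$. So $f$ is negative at
\[
\frac{c}{2^{2\beta}-1}=\frac1{(2^\alpha+1)(2^\beta+1)}\in C.
\]

(2) \emph{An identity on $C$.} For odd $r$, define operators on functions by
\[
P_r\phi(x)=\sum_{z\in C_r}\phi(x+z),\qquad [r]\phi(x)=\phi(rx).
\]
Then $P_r^2=rP_r$, so $(P_r-1)^2=(r-2)P_r+1$. Also $P_rP_{r'}=P_{rr'}$ for coprime $r$ and $r'$, and $P_rf=[r]f$ by \eqref{HD}.

Let $x\in C_{N_1}^*+C_{N_2}^*$, and sum Lemma~\ref{equality} over the subset $x+C_{N_3}^*+\dots+C_{N_t}^*$ of $X$. The result is that
\[
(P_{N_1}-1)(P_{N_2}-1)\prod_{k\geq3}\big((N_k-2)P_{N_k}+1\big)f=T\prod_{k\geq3}(P_{N_k}-1)f
\]
holds at $x$, where $T$ is $0$, $1$ or $P_N-1$ in the three cases for $Y$. On each side the subscripts are pairwise coprime, so we may replace every $P_r$ by $[r]$. The equality then holds on all of $C$, since every $[r]f$ vanishes on the remaining points $C_{N_1}\cup C_{N_2}$. Moreover $[N_1]f=[N_2]f=0$ on $C$. We obtain
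\begin{equation}\label{key}
\prod_{k\geq3}\big((N_k-2)[N_k]+1\big)f=\Delta\prod_{k\geq3}\big([N_k]-1\big)f\quad\text{on }C,
\end{equation}
where $\Delta$ is $0$, $1$ or $[N]-1$, respectively.

(3) \emph{Comparison of norms.} Let $\|\cdot\|$ be the maximum norm on $C$. We have $\|[r]\phi\|\leq\|\phi\|$, with equality when $r$ is prime to $N_1N_2$. Since $\|f\|>0$ by (1), the identity \eqref{key} gives
\[
\prod_{k\geq3}\frac{N_k-3}{2}\leq2.
\]
A factor equals $1$ if $N_k=5$ and is at least $3$ otherwise. So either $t=2$, or $t=3$ and $N_3=5$. If $Y=C_N^*$, then \eqref{key} reads, in these two cases,
\[
2f=[N]f\qquad\text{or}\qquad4[5]f=[5N]f-[N]f.
\]
Both contradict $\|f\|>0$. Hence $Y$ is $\emptyset$ or $\{0\}$, and our numbering excludes $N_3=5$. Therefore $t=2$, and \eqref{key} reads $f=\Delta f$. This forces $Y=\{0\}$.
\end{proof}

We can now deduce the classification.

\begin{thm}[Lee]\label{main}
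Let $\mathcal{H}$ be an irreducible hypergeometric sheaf of type $(D,M)$ in characteristic $2$, with $D>M$. Its geometric monodromy group is an extraspecial normalizer in characteristic $2$ if and only if $\mathcal{H}$ is the tensor product of a Kummer sheaf with one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Hyp(\Char^*(2^a+1);\emptyset)$, where $a\geq1$;
\item $\Hyp(\Char^*(2^a+1);\Char^*(2^b+1))$, where $a>b\geq1$ have different $2$-parts;
\item $\Hyp(\Char^*(2^a+1)\Char^*(2^b+1);\one)$, where $a,b\geq1$ have different $2$-parts and $a+b\geq5$.
\end{enumerate}
\end{thm}

\begin{proof}
The listed sheaves have the required groups by Theorem~\ref{known}. Conversely, suppose that $G$ is an extraspecial normalizer, and twist $\mathcal{H}$ so that \eqref{up} holds.

(1) Suppose that $t\geq2$. By Proposition~\ref{identity}, $\mathcal{H}$ has the form (c) with $(a,b)=(a_1,a_2)$. These integers have different $2$-parts by \eqref{coprime}, so either $a+b\geq5$ or $\{a,b\}=\{1,2\}$. In the latter case $G=2\mathsf{A}_8$ by Theorem~\ref{known}, and this group has no nonabelian normal $2$-subgroup. Hence $a+b\geq5$.

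(2) Suppose that $t=1$, and put $a=a_1$. We show that $M$ is even. By Proposition~\ref{simple}, $g_0$ is irreducible on $A$, so all its orbits on $A\setminus\{0\}$ have the same length $e$. By (E3), $g_0^e$ is scalar. Since $g_0$ has spectrum $\mu_{D+1}^*$, it follows that $D+1$ divides $e$.

By Theorem~\ref{downstairs} and (H3), $G$ preserves a nondegenerate bilinear form on $V$, which is symmetric or alternating. The adjoint of $r\in R$ is $r^{-1}=\pm r$, so the space of skew-adjoint endomorphisms is a sum of lines $L_v$ with $v\neq0$. This space is $g_0$-stable, so its dimension is divisible by $D+1$. For a symmetric form the dimension would be $D(D-1)/2$, which is prime to $D+1$. The form is therefore alternating. Its restriction to $\Tame=V^Q$ is nondegenerate, because $V^Q$ is orthogonal to $\Wild=[V,Q]$. Thus $M$ is even.

Theorem~\ref{downstairs} now leaves only $\emptyset$ and $\Char^*(2^b+1)$ as sets of downstairs characters. The first gives (a). For the second, $b<a$ because $M<D$, and $2^a+1$ is prime to $2^b+1$ because $\mathcal{H}$ is irreducible. By \eqref{coprime}, this gives (b).
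\end{proof}

\end{document}
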